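# Entropy production in conservative generalized shifts: no index $q\neq1$ works for the Moore map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the growth of the nonadditive entropy $S_q$ in two area-preserving maps of the generalized shift family of C. Moore. For a map built from a binary counter, the entropy production is finite and nonzero at $q=1/2$. For the Moore map, Ruiz and Tsallis [Physica A **386**, 720 (2007)] expected such an index below unity and left its determination open. We prove that it does not exist. There is a threshold $q_c$, with $0.879<q_c\le1$, fixed by the number of binary words that the associated Turing head can cross. The cell-averaged entropy grows exponentially in time for $q<q_c$. It grows more slowly than linearly for every $q\ge q_c$ other than $1$, the threshold included.

## 1. Introduction

In a strongly chaotic conservative map, the Boltzmann–Gibbs entropy of an initially concentrated ensemble increases linearly in time [1]. For maps with vanishing Lyapunov exponent, it has been proposed [2] that this role passes to

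$$S_q=\frac{1-\sum_{i=1}^W p_i^q}{q-1}\qquad\Big(S_1=-\sum_i p_i\ln p_i\Big).\tag{1}$$

Typically one expects a single index $q$ for which $S_q(t)/t$ has a finite nonzero limit [3]. For the Casati–Prosen triangle map, simulations give $q=0$ [4].

Looking for a conservative system with $0<q<1$, Ruiz and Tsallis [5] simulated one of the generalized shifts of Moore [6]. They found that $q=1$ does not give linear growth, but oscillations prevented them from locating another value. They asked whether one exists. Earlier, Politi and Badii [7] had reported that generalized shifts can be topologically chaotic while metrically ordered, with a phase transition in their entropic properties. The idea of a threshold is therefore theirs (we know that work only through its abstract). What we add is a rigorous characterization of the threshold for the entropy production, and the behavior on both sides of it and exactly at it. The last point decides the question of [5].

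We follow the procedure of [5], in exact arithmetic. The phase space is divided into $W$ equal cells, and $N$ points are placed at random in one of them. The fraction found in cell $i$ at time $t$ is $p_i$. The limits are taken in the order $N\to\infty$, $W\to\infty$, $t\to\infty$.

Both maps below are reversible Turing machines with $A$ tape symbols [6,8]. The two halves of the tape are the base-$A$ expansions of $x$ and $y$. If the head has moved by $s_t$ sites, the $t$-th iterate has derivative $\mathrm{diag}(A^{s_t},A^{-s_t})$. A cell of side $A^{-j}$, with $j\ge t+2$, is thus spread evenly over $A^{|s_t|}$ cells, so that

$$S_q(t)=\ln_q\xi(t),\qquad \xi(t)=A^{|s_t|},\qquad \ln_q z\equiv\frac{z^{1-q}-1}{1-q}.\tag{2}$$

Here $\xi$ is the largest stretching factor. The baker map is the case $A=2$, $s_t=t$.

A single cell cannot define an index $q<1$. By (2), a finite nonzero slope would require $|s_t|\to\infty$ with $|s_t|=O(\ln t)$. This has probability zero by a theorem of Kesten [9]: the partial sums of a stationary sequence, on the event that they tend to $+\infty$, almost surely grow at least linearly. We therefore average over the initial cell and define the *entropy production*

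$$K_q=\lim_{t\to\infty}\frac{\bar S_q(t)}{t},\qquad \bar S_q(t)=\big\langle\ln_q A^{|s_t|}\big\rangle ,\tag{3}$$

where $\langle\cdot\rangle$ denotes the average with respect to area.

The conclusions $K_q=0$ and $K_q=\infty$ survive two changes of protocol.

- One may average only over the fraction $f$ of cells that have spread most at time $t$ (compare the $10\%$ selection in [5]). The result lies between $\bar S_q$ and $\bar S_q/f$.
- One may use any square grid. As $W\to\infty$, all but a vanishing fraction of the cells are mapped affinely. Each such image meets at most $4\xi$ cells and has all $p_i\le1/\xi$. Hence $S_q\ge\ln_q\xi$, and $S_q\le\ln_q(4\xi)$ for $q\ge0$. For $q\ge0$ the remaining cells have bounded entropy at fixed $t$.

We shall prove that

(i) a conservative counter map has $K_{1/2}=4/3$;

(ii) for the Moore map there is a $q_c\in(0.879,1]$ such that $\bar S_q(t)$ grows exponentially whenever $q<q_c$;

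(iii) for the Moore map $K_q=0$ whenever $q\ge q_c$ and $q\ne1$;

(iv) for the Moore map $K_1$ is the mean of the largest Lyapunov exponent, and it vanishes if the map is ergodic or if $q_c<1$.

## 2. The conservative counter map

We begin with a solvable case, the familiar binary counter. Each tape site carries a binary digit and one of $g$ colors, so that $A=2g$. The colors are never changed or consulted. The head lies between two sites and has two states.

- In state $R$ it reads the digit on its right. A $1$ is replaced by $0$ and the head moves right. A $0$ is replaced by $1$ and the state becomes $L$.
- In state $L$ it reads the digit on its left. On a $0$ it moves left. On a $1$ the state becomes $R$.

The machine is reversible. It defines a piecewise linear, area-preserving map of two unit squares, one for each state.

The nearest $1$ on the left of the head is a permanent marker, and the head keeps adding one to the number written to its right. Let $h_t$ be the number of sites between marker and head. Then $s_t=h_t-h_0$ and $\mathrm{Prob}(h_t=n)=2^{-n-1}$. We choose $q=1-1/\log_2A$, for which $(1-q)\bar S_q=\langle2^{|h_t-h_0|}\rangle-1$.

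Let $\eta(\tau)$ be the distance at time $\tau$ when counting starts from zero. Among the first $M$ additions, $\lfloor M/2^i\rfloor$ reach distance $i$, and each of these spends two steps there. The $M$ additions take $4M+O(\ln M)$ steps, over which $2^{-\eta}$ sums to $8M/3+O(1)$. Therefore

$$\sum_{\tau\le t}2^{-\eta(\tau)}=\tfrac23\,t+O(\ln t).\tag{4}$$

The event $h_t>h_0$ contributes $\frac12\sum_n\varphi_n$ to $\langle2^{|h_t-h_0|}\rangle$, where $\varphi_n$ is the mean of $2^{-h_0}\mathbf 1_{\{h_0<n\}}$ given $h_t=n$. The terms with $n\le\log_2t$ add up to $O(\ln t)$. Those with $n>t$ add up to $O(1)$, because $h_0\ge n-t$.

For the remaining $n$, the head last left the marker at time $t-n-\delta$. Here $\delta=0$ in state $R$, and $\delta=2j+1$ with conditional probability $2^{-j-1}$ in state $L$. At that time the $n$ lowest digits were all $1$. Counting down from this value produces the same carries as counting up from zero, for the first $2^n-1$ additions. Since $t<2^n$, we get $h_0=\eta(t-n-\delta-1)<n$ whenever the argument is nonnegative. The law of $\delta$ has finite mean and does not depend on $n$, so (4) gives $\sum_n\varphi_n=2t/3+O(\ln t)$.

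The event $h_0>h_t$ is treated in the same way, forward in time, since the head returns to the marker with the $n$ lowest digits equal to $0$. We conclude that

$$K_q=\frac{2}{3(1-q)}\qquad\text{at}\qquad q=1-\frac1{\log_2A}.\tag{5}$$

For $A=4$ this is (i). Conservative generalized shifts can thus have an index strictly between $0$ and $1$. The mechanism here is a marker that reflects the head forever. We shall see that the Moore map has no such marker.

## 3. The conservative Moore map

Write a point of the unit square as $\dots\omega_{-2}\omega_{-1}.\omega_0\omega_1\dots$, with binary expansions $x=0.\omega_0\omega_1\dots$ and $y=0.\omega_{-1}\omega_{-2}\dots$. The map rewrites $\omega_{-1}.\omega_0\omega_1$ and moves the dot:

$$\begin{array}{llll}0.00\to.011,&0.01\to10.1,&0.10\to11.1,&0.11\to.000,\\ 1.00\to00.1,&1.01\to.010,&1.10\to01.1,&1.11\to.001.\end{array}\tag{6}$$

The eight images tile the square, so the map is invertible and preserves area. We ignore the frontiers, which have zero area.

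In [5] the map is specified by a drawing. Rule (6) is Moore's eight-block example [6], which we quote from memory and have not been able to compare with that drawing. All our statements refer to this explicit rule.

Every sequence contains exactly one of the blocks $a=0.1$, $b=1.1$, $c=.00$, $d=.01$. We regard this block as the head and the other digits as tape sites. States $a,b$ scan the site on their right, and states $c,d$ scan the site on their left. Rule (6) becomes

$$\begin{array}{llll}a0\to1b,&a1\to c0,&b0\to0b,&b1\to c1,\\ 0c\to d1,&1c\to0a,&0d\to1a,&1d\to d0.\end{array}\tag{7}$$

By the position of the head we mean the scanned site. It moves by $\pm1$ together with the dot, so its displacement is $s_t$. With respect to area, the four states are equally likely and the sites are independent fair bits.

**Crossings.** A *rightward crossing* of a block of sites is a stretch of trajectory that enters on the left, stays inside, and leaves on the right. Leftward crossings are defined likewise. Let $M_n$ be the number of pairs (entry state, word of length $n$) that produce a rightward crossing.

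Leftward crossings are equally numerous. Indeed, reversibility gives a bijection between the entries into a block and the exits from it. There are $2^{n+1}$ entries on each side and $2^{n+1}$ exits on the right. If $M'_n$ counts leftward crossings, then $M_n+(2^{n+1}-M_n')=2^{n+1}$, so $M_n'=M_n$.

Call a word *passing* if it is crossed from the entry state $b$. Let $P_n$ be the number of passing words of length $n$, with $P_0=1$. A rightward crossing always ends in state $b$. Consequently, *a crossed word followed by a passing word is again crossed*. Thus $P_{n+m}\ge P_nP_m$, and we can define

$$\mu=\lim_{n\to\infty} P_n^{1/n}=\sup_{n\ge1} P_n^{1/n}\le2,\qquad q_c=\log_2\mu .\tag{8}$$

We write $P(z)=\sum_nP_nz^n$. Its radius of convergence is $1/\mu$.

**Runs and turns.** Put $B=0b$ and $D_k=d0^k1$. Then (7) gives

$$\begin{array}{ll}
\text{(R1)}\ \ B0\to0B,&\text{(L1)}\ \ 0D_1\to D_10,\\
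\text{(R2)}\ \ 0B1\to01B,&\text{(L2)}\ \ 0D_2\to D_21,\\
\text{(R3)}\ \ 01B1\to D_101,&\text{(L3)}\ \ 1D_k\to D_{k+1},\\
&\text{(L4)}\ \ 0D_k\to110^{k-2}1B\quad(k\ge3).
\end{array}$$

Moves (R1) and (L3) are single steps. Moves (R2), (L1) and (L2) are, respectively,

$$\begin{aligned}
&00b1\to00c1\to0d11\to1a11\to1c01\to0a01\to01b1\to01c1\\
&\qquad\to00a1\to00c0\to0d10\to1a10\to1c00\to0a00\to01b0\to010b,\\
&0d01\to1a01\to11b1\to11c1\to10a1\to10c0\to1d10\to d010,\\
&0d001\to1a001\to11b01\to110b1\to110c1\to11d11\to1d011\to d0011 .
\end{aligned}$$

Move (R3) is $010b1\to010c1\to01d11\to0d011$ followed by (L1). Move (L4) is $0d0^k1\to110^{k-1}b1$ followed by (R2).

Every move that produces $B$ leaves it preceded by $0$ or by $01$. Hence, once the pattern $0B$ has appeared, these seven moves describe the whole future. The entries $a1$, $b1$, $a01$, $b01$ and $a001$ all exit on the left. So a rightward crossing of three or more sites begins with $b00$ or $a000$, and reaches $0B$ by its fourth site.

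Also, $a00\to10b$ and $b001\to010b$. Thus, if $a$ crosses $00v$, then $001v$ is passing. Since $P_{n+1}\le2P_n$, and since $M_1=2$, we obtain

$$P_n\le M_n\le3P_n\qquad(n\ge1).\tag{9}$$

We call the first step of (R3) a *right turn* and the first step of (L4) a *left turn*, each located at the site it scans. The turns alternate and divide the motion into runs. During a run the head stays between its two turning sites. By the sequences above, it never retreats more than two sites in a rightward run, nor advances more than three in a leftward run.

Once the seven moves apply, we have three properties.

(A) *If the rightmost position in a time interval is at least four sites from both the initial and the final position, a right turn occurs there during the interval. The same holds for the leftmost position and left turns.*

Suppose the maximum is attained in a rightward run. The bound on retreats forces that run to end within the interval. If it is attained in a leftward run, the bound on advances forces that run to begin within the interval. In both cases the turn lies at the maximum. The argument for the minimum is symmetric.

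(B) *Between two right turns at a site $p$, the head goes beyond $p$.*

After (R3), site $p-1$ holds $0$ and lies to the right of $D_1$. No move alters it until $B$ advances onto it by (R1). The pattern is then $0B1$, and (R2) carries the head beyond $p$.

(C) *While the head stays at sites $\ge1-k$, it makes at most $2^k-1$ left turns at the sites $1-k,\dots,0$.*

A left turn at $p$ needs a $0$ there and leaves a $1$ to the left of $B$. This $1$ can change only when a leftward run passes over it, through (R3) or (L3). That run ends further left. So between two left turns at the same site there is one at a smaller site. In a sequence on $k$ letters with this property the smallest letter occurs at most once. By induction its length is at most $2^k-1$.

**A lower bound for the threshold.** For $n\ge1$ and $j,m\ge0$, the moves combine into

$$0\,1^{j+1}0^m1\,0^n1B1\to11\,0^{j+1}1B\,1^m0^n1 .$$

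We apply this with $m=1$, $j=0$, then with $m=0$, and finish with (R1) and (R2). For $i\ge0$ this gives

$$0\,1^i0\cdot1010^n1B1\to11\,0^{i+1}\cdot1010^n1B .\tag{10}$$

Consider the words

$$0^41\cdot0^{n_0}1\cdot0^{n_1}1^{1+r_1}\cdots0^{n_j}1^{1+r_j},$$

where $n_l\ge1$, $r_l\ge0$, and $r_l=0$ unless $n_{l-1}=1$. We show that they are passing.

When the head has passed $0^{n_l}1$, with $l\ge1$, the tape behind it reads $w\,10^{n_{l-1}}10^{n_l}1B$, where $w$ ends in $0$. Initially $w=000$. Each of the $r_l$ extra ones triggers (10). This changes only $w$, provided that $w$ contains two zeros.

Let $\Phi$ be the number of zeros of $w$, increased by one if $w$ ends in $110$. Checking the cases $i=0$, $i=1$ and $i\ge2$ shows that (10) never decreases $\Phi$. Neither does moving on to the next $l$, which appends at least one zero to $w$. So $\Phi\ge3$ throughout, and $w$ always contains two zeros.

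Each pair $(n_{l-1},r_l)$ contributes a factor $(z^2+z^3)/(1-z)$ to the generating function of these words. Hence $P(z)$ diverges when $z+z^2+z^3\ge1$, and

$$\mu\ge1.839\ldots,\qquad q_c>0.879 .\tag{11}$$

**Below the threshold.** Let $q<q_c$ and $\theta=1-q$. Choose $n$ such that $\Lambda\equiv P_n2^{-qn}>1$. Let $T$ be the longest crossing time of a passing word of length $n$.

Start in state $b$ in front of successive passing words $u_1,u_2,\dots$ of length $n$. The head crosses them in order. If at time $t$ it is in $u_j$, then $j\ge t/T$ and $s_t\ge n(j-1)$. The finite sequences $(u_1,\dots,u_j)$ stopped in this way form a complete prefix code on $P_n$ letters, so $\sum P_n^{-j}=1$. They define disjoint sets of area $2^{-nj}/4$. Therefore

$$\langle2^{\theta|s_t|}\rangle\ge\frac{2^{-\theta n}}4\sum P_n^{-j}\Lambda^j\ge\frac{2^{-\theta n}}4\,\Lambda^{t/T},\tag{12}$$

which proves (ii).

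**At the threshold.** The central step is the following statement:

$$\text{if }\mu<2,\quad\text{then}\quad\sum_nP_n\,\mu^{-n}<\infty .\tag{13}$$

The idea is that exponentially rare crossings must occur in long back-and-forth bursts, while property (C) limits how many words can take part in such bursts. The use of concatenation to bound a generating function is borrowed from Kesten's treatment of bridges in self-avoiding walks [10].

Fix $k\ge1$. Consider triples $(\sigma,w,u)$, where $\sigma\in\{a,b\}$ scans site $1$, the word $w$ occupies the sites $1-k,\dots,0$, and the word $u$ occupies the sites $1,\dots,m$, with $m\ge8$. Call the triple *special* if two conditions hold:

- $\sigma$ crosses $u$;
- when the machine is run backward from $w\sigma u$, the head visits site $m$ and afterwards site $0$, without having left the sites $1-k,\dots,m$.

Let $E_m$ be the number of special triples with $|u|=m$, and put $E(z)=\sum_mE_mz^m$.

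*First step: special triples are few.* Fix $\sigma$, $w$ and a word $u'$. Suppose that the prefixes of $u'$ of lengths $m_1<\dots<m_j$ give special triples. They all share one backward trajectory. Read forward, it visits the sites

$$0,\ m_j,\ 0,\ m_{j-1},\ \dots,\ 0,\ m_1$$

in this order and stays at sites $\ge1-k$. Its first leg contains a rightward crossing, so the seven moves apply from then on. By (A), each leg $m_{i+1},0,m_i$ contains a left turn at one of the sites $1-k,\dots,0$. By (C), $j\le2^k$.

Now append a passing word of length $\ell-m$ to a special triple. The result is one of the $2^kM_\ell$ triples $(\sigma,w,u')$ in which $\sigma$ crosses a word of length $\ell$. Each of these arises at most $2^k$ times. With (9), this gives $\sum_mE_mP_{\ell-m}\le3\cdot4^kP_\ell$. Summing against $z^\ell$ and cancelling $P(z)$, we find

$$E(z)\le3\cdot4^k\qquad(0<z<1/\mu).\tag{14}$$

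*Second step: special triples are many.* Take $n\ge7$ and the blocks $I=[1,n]$ and $J=[1-k,n+k]$. A *passage* is a trajectory on $J$ from entry to exit.

There are $4^kM_n$ configurations on $J$ that start a rightward crossing of $I$. None of them can stay in $J$ forever, since it would make infinitely many left turns, contrary to (C) applied to the sites of $J$. By reversibility and finiteness, each of them lies on exactly one passage.

A passage containing such a crossing either enters on the left and crosses $[1-k,n]$, or enters on the right and crosses $[1,n+k]$. So there are at most $2^{k+1}M_{n+k}$ such passages.

Let one of them contain $\nu$ rightward crossings of $I$. For $i<\nu$, let $\rho_i\in[n+1,n+k]$ be the rightmost position between the starts of crossings $i$ and $i+1$. By (A), applied from the moment crossing $i$ reaches site $4$, there is a right turn at $\rho_i$. By (B), $\rho_{i+1}\neq\rho_i$.

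*Mark* crossing $i+1$ if $\rho_{i+1}>\rho_i$. The marks cut $\rho_1,\dots,\rho_{\nu-1}$ into strictly decreasing strings, each of length at most $k$. Hence

$$\nu\le k\times(\text{number of marks})+k+1 .$$

At the start of a marked crossing $i+1$, the state and the sites $1-k,\dots,\rho_i$ form a special triple. Forward in time, the head passes $\rho_i$ before it returns to site $0$; otherwise crossing $i+2$ would start first. Backward in time, it visits $\rho_i$ and then reaches site $0$ just before crossing $i$, never exceeding $\rho_i$.

The remaining sites of $J$ can be filled in at most $2^k$ ways. Summing over passages,

$$4^kM_n\le k\,2^k\sum_{m=n+1}^{n+k}E_m+(k+1)\,2^{k+1}M_{n+k}.\tag{15}$$

*Conclusion.* Divide (15) by $4^k$, use (9), and sum against $z^n$ over $n\ge7$. For $0<z<1/\mu$ we obtain

$$P(z)\le2^7+k^2(2z)^{-k}E(z)+6(k+1)(2z)^{-k}P(z).$$

If $\mu<2$, fix $z_0$ with $1/2<z_0<1/\mu$, and choose $k$ so that $6(k+1)(2z_0)^{-k}\le1/2$. By (14), $P(z)\le2^8+6k^24^k$ for all $z\in[z_0,1/\mu)$. Letting $z$ increase to $1/\mu$ proves (13).

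**From the threshold upward.** If $|s_t|>n$, a crossing of $n$ sites has started at one of the times $1,\dots,t$. By area preservation, a crossing in a given direction starts at a given time with probability $M_n/(4\cdot2^n)$. Thus

$$\mathrm{Prob}(|s_t|>n)\le\tfrac32\,t\,P_n2^{-n}.\tag{16}$$

For $q_c\le q<1$ and $\theta=1-q$, it follows that

$$\frac{\langle2^{\theta|s_t|}\rangle}{t}\le\frac1t+2^\theta\sum_{n\ge0}\min\Big\{\frac{2^{\theta n}}t,\ \frac32P_n2^{-qn}\Big\}.\tag{17}$$

The series $\sum_nP_n2^{-qn}$ converges, by (8) if $q>q_c$ and by (13) if $q=q_c$. Every term of (17) tends to zero, so dominated convergence gives $K_q=0$. For $q>1$ we have $S_q\le1/(q-1)$, and again $K_q=0$. This proves (iii).

For $q_c<q<1$ we can say more. Inserting $P_n\le2^{q_cn}$ in (17) and splitting the sum where $2^{(1-q_c)n}=t$ gives

$$\bar S_q(t)=O\big(t^{(1-q)/(1-q_c)}\big).$$

Finally, let $q=1$. By the ergodic theorem, $s_t/t$ converges almost everywhere and in the mean to an invariant function $v$. The Lyapunov exponents are $\pm v\ln2$, and (3) gives

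$$K_1=\langle|v|\rangle\ln2 .\tag{18}$$

Four of the eight rules (6) move the dot in each direction, so $\langle v\rangle=0$. If the map is ergodic, $v$ is constant and $K_1=0$. If $q_c<1$, then (16) gives $\langle|s_t|\rangle=O(\ln t)$, and again $K_1=0$. This proves (iv).

## 4. Main results

We have established the following.

(i) A conservative generalized shift can have finite nonzero entropy production at an index strictly between $0$ and $1$. The counter map with four symbols has $K_{1/2}=4/3$.

(ii) For the Moore map (6), $\bar S_q(t)$ grows exponentially for every $q<q_c=\log_2\mu$, and $q_c>0.879$. This range includes the values $q=0.1$ and $q=0.3$ plotted in [5]. On a $100\times100$ grid, formula (2) stops applying once $|s_t|$ reaches about $7$, so the long excursions responsible for (12) are not resolved.

(iii) For the same map, $K_q=0$ for every $q\ge q_c$ other than $1$. Together with (ii), this shows that **no index $q\ne1$ gives finite nonzero entropy production**, which answers the question of Ruiz and Tsallis in the negative.

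(iv) The production $K_1$ equals the mean of the largest Lyapunov exponent. If the map is ergodic, as it appears to be numerically [5], then $K_1=0$ and no value of $q$ works at all.

We have not determined whether $q_c=1$, nor proved $K_1=0$ unconditionally. Results (ii) and (iii) depend on neither point.
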